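\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title{K-moduli of blow-ups of projective space along two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we determine the K-moduli stack of the Fano varieties obtained by blowing up $\PP^n$ along an intersection of two quadrics. It is isomorphic to the GIT stack of pencils of quadrics, and its good moduli space is the moduli space of binary forms of degree $n+1$. In particular, every smooth member of the family is K-stable, and we list all K-semistable and K-polystable degenerations. The proof compares a finite quotient of the blow-up with a family of toric pairs, and uses no estimate for local volumes.
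\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

K-polystable Fano varieties of given dimension and volume are parametrised by a projective scheme, the K-moduli space (see \cite{Xu}). The general theory does not say which members of a given family are K-polystable, nor which singular varieties are needed to compactify it. These two questions have been answered for del Pezzo surfaces \cite{MM,OSS} and for a number of families of threefolds, such as \cite{LX,Pap}. Answers valid in every dimension are much scarcer. The main examples are intersections of two quadrics \cite{SS} and cubic hypersurfaces, for which the problem was reduced in \cite{SS} to the volume gap established in \cite{OAI}. For complete intersections of arbitrary multidegree, K-polystability of the general member was proved in \cite{CDG}.

In this paper we answer both questions for the blow-ups of $\PP^n$ along an intersection of two quadrics. To a pencil $\Phi=\langle q_1,q_2\rangle$ of quadratic forms in $n+1$ variables we attach the divisor
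\[
X_\Phi=\{sq_1(x)+tq_2(x)=0\}\subset \PP^1\times\PP^n
\]
and the discriminant $\det(sq_1+tq_2)$, a binary form of degree $n+1$. If $q_1$ and $q_2$ are coprime, then $X_\Phi$ is the blow-up of the scheme $B_\Phi=\{q_1=q_2=0\}$. For $n\geq3$ the smooth $X_\Phi$ are Fano manifolds of Picard rank two and volume
\[
V_n=(3n-1)(n-1)^{n-1}.
\]
When $n=3$ they form the Mori--Mukai family $2.25$. Its smooth members are K-stable by \cite{Calabi}, and its K-moduli were identified with the GIT moduli of pencils by Papazachariou \cite{Pap}. Our main result holds in all dimensions. We write $\cM^{GIT}_n$ for the quotient stack of GIT semistable pencils by $\PGL_{n+1}$.

\begin{theorem}[see Theorem \ref{thm:iso}]\label{thm:main}
Let $n\geq 3$. The assignment $\Phi\mapsto X_\Phi$ is an isomorphism from $\cM^{GIT}_n$ onto a connected component of the K-moduli stack $\cM^K_{n,V_n}$. This component is smooth, and its good moduli space is $\PP(\Sym^{n+1}\CC^2)/\!\!/\SL_2$.
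\end{theorem}

Thus every K-semistable degeneration of these manifolds is again a blow-up of $\PP^n$ along two quadrics, and K-stability can be read off from the pencil.

\begin{corollary}[see Section \ref{sec:main}]\label{cor:main}
Let $n\geq 3$ and let $\Phi$ be any pencil of quadrics in $\PP^n$.
\begin{enumerate}
\item $X_\Phi$ is a K-semistable $\QQ$-Fano variety if and only if the discriminant of $\Phi$ is non-zero and has no root of multiplicity greater than $\frac{n+1}{2}$.
\item $X_\Phi$ is K-polystable if and only if $\Phi$ is simultaneously diagonalisable, its discriminant is non-zero, and either all roots have multiplicity less than $\frac{n+1}2$ or there are exactly two roots, both of multiplicity $\frac{n+1}2$.
\item $X_\Phi$ is K-stable if and only if it is smooth.
\end{enumerate}
In particular, the blow-up of $\PP^n$ along any smooth complete intersection of two quadrics admits a K\"ahler--Einstein metric.
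\end{corollary}

\subsection*{From GIT to K-moduli}
The moduli continuity method of \cite{OSS,SS,LX} starts from an unknown K-polystable limit and controls its singularities through their local volumes. It is most effective when the volume is more than half that of $\PP^n$. Here $V_n/(n+1)^n$ tends to $3e^{-2}<\frac12$, so this estimate does not even show that the limits are Gorenstein.

We use instead the reverse moduli continuity method of \cite{Pap}. One shows that every GIT polystable object is K-polystable, and properness of the GIT quotient then leaves no room for other limits. In dimension three there is only one singular GIT polystable pencil, and the corresponding threefold is toric. For large $n$ the singular GIT polystable pencils vary in families, so an argument that applies to all of them at once is needed.

\subsection*{Comparison with toric pairs}
A GIT polystable pencil is diagonal. Following Arezzo--Ghigi--Pirola \cite{AGP}, we divide by the sign changes of the coordinates. For $B_\Phi$ this produces a hyperplane arrangement, and the K-stability of those was determined by Fujita \cite{Fuj21}. For $X_\Phi$ it produces a pair supported on the blow-up $Y$ of $\PP^n$ along a linear space of codimension two. The boundary is not proportional to $-K_Y$, and Fujita's theorem does not apply.

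The variety $Y$ has many toric structures, and each carries a K-polystable toric boundary in the linear equivalence class we need. Given a valuation, we choose the toric structure adapted to it. We then show that the valuation is at least as large on the toric boundary as on ours. This inequality is a convex combination of two facts of linear algebra, one of which expresses the semistability of the discriminant.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the results on K-stability that we use. Section \ref{sec:git} recalls the GIT of pencils, and describes the isomorphisms and deformations of the varieties $X_\Phi$. In Section \ref{sec:kps} we construct the toric pairs and prove that GIT polystability implies K-polystability. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Throughout, $n\geq3$ and $N=n+1$.

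A \emph{log Fano pair} is a projective klt pair $(Y,\Delta)$, with $\Delta$ an effective $\QQ$-divisor, such that $L=-K_Y-\Delta$ is ample. If $\Delta=0$ we call $Y$ a \emph{$\QQ$-Fano variety}. For a prime divisor $G$ on a projective birational model $\rho\colon Y'\to Y$ and $v=\ord_G$, put
\[
S_L(v)=\frac1{\vol(L)}\int_0^\infty\vol(\rho^*L-\tau G)\,d\tau,
\qquad
\beta_{Y,\Delta}(v)=A_{Y,\Delta}(v)-S_L(v),
\]
where $A_{Y,\Delta}$ is the log discrepancy. If $Y$ is smooth, then $A_{Y,\Delta}(v)=A_Y(v)-v(\Delta)$. We say that $v$ is \emph{of product type} if it is proportional to the weight valuation of a one-parameter subgroup of $\Aut(Y,\Delta)$.

\begin{theorem}[\cite{Fuj19,Li,Fuj21,BX}]\label{thm:valuative}
A log Fano pair $(Y,\Delta)$ is K-semistable if and only if $\beta_{Y,\Delta}(v)\geq0$ for every divisorial valuation $v$. It is K-polystable if and only if, in addition, every divisorial valuation with $\beta_{Y,\Delta}(v)=0$ is of product type.
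\end{theorem}

A log Fano pair is K-stable exactly when it is K-polystable and has finite automorphism group \cite{BX}.

\begin{theorem}[\cite{LZ,Zhu}]\label{thm:cover}
Let $\pi\colon X\to Y$ be a finite Galois morphism from a $\QQ$-Fano variety to a log Fano pair $(Y,\Delta)$, with $K_X=\pi^*(K_Y+\Delta)$. Then $X$ is K-polystable if and only if $(Y,\Delta)$ is.
\end{theorem}

On a toric variety, the number $S_L(D)=S_L(\ord_D)$ attached to an invariant prime divisor $D$ is the average, over the moment polytope of $L$, of the lattice distance to the facet of $D$ \cite[\S7]{BJ}. The barycentre criterion can therefore be stated as follows.

\begin{theorem}[\cite{BB,Ber}]\label{thm:toric}
A toric log Fano pair $(Y,\Gamma)$ with invariant boundary is K-polystable if and only if $\beta_{Y,\Gamma}(\ord_D)=0$ for every invariant prime divisor $D\subset Y$.
\end{theorem}

Finally we need the following parts of the general theory.

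\begin{theorem}[see \cite{Xu}]\label{thm:kmoduli}
K-semistability is a Zariski open condition in $\QQ$-Gorenstein families of $\QQ$-Fano varieties. The K-semistable $\QQ$-Fano varieties of dimension $n$ and volume $V$ form an Artin stack $\cM^K_{n,V}$ of finite type, with a projective good moduli space $M^K_{n,V}$. The closed points of $\cM^K_{n,V}$ are the K-polystable varieties.
\end{theorem}

\section{Pencils of quadrics and their blow-ups}\label{sec:git}

\subsection{GIT classification}
Pencils of quadrics in $\PP^n$ are parametrised by $\Gr=\Gr(2,\Sym^2\CC^N)$. We use the Pl\"ucker linearisation of the action of $\SL_N$, and set $\cM^{GIT}_n=[\Gr^{ss}/\PGL_N]$.

Recall that a non-zero binary form of degree $N$ is semistable when no root has multiplicity greater than $N/2$. It is polystable when either all multiplicities are less than $N/2$, or there are exactly two roots, both of multiplicity $N/2$.

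\begin{theorem}[Avritzer--Lange \cite{AL}]\label{thm:AL}
A pencil is semistable if and only if its discriminant is a non-zero semistable binary form. It is stable if and only if its discriminant has $N$ distinct roots. The discriminant induces an isomorphism
\[
\Gr/\!\!/\SL_N\;\cong\;\PP(\Sym^N\CC^2)/\!\!/\SL_2 .
\]
\end{theorem}

We call a pencil \emph{diagonal} if, in some coordinates,
\begin{equation}\label{eq:diag}
q_1=\sum_{i=1}^N a_ix_i^2,\qquad q_2=\sum_{i=1}^N b_ix_i^2,\qquad (a_i,b_i)\neq(0,0)\ \text{ for all } i.
\end{equation}
Its discriminant is $\prod_i(sa_i+tb_i)$. Hence the multiplicities of the roots are the multiplicities with which points are repeated among the $p_i=[a_i:b_i]\in\PP^1$. A diagonal pencil is determined up to projective equivalence by its discriminant. The next lemma is well known (compare \cite{AL,SS}); we recall the argument.

\begin{lemma}\label{lem:polystable}
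A pencil is polystable if and only if it is diagonal and its discriminant is polystable.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AL}, each fibre of $\Gr^{ss}\to\Gr/\!\!/\SL_N$ contains exactly one orbit of diagonal pencils with polystable discriminant. It is therefore enough to find such a pencil in the orbit closure of any semistable $\Phi$.

Choose $q_1\in\Phi$ non-degenerate, and write $q_2(x)=q_1(x,Tx)$ with $T$ self-adjoint. The semisimple part of $T$ lies in the closure of its orbit under the orthogonal group of $q_1$ \cite{KR}. So $\Phi$ degenerates to a diagonal pencil with the same discriminant.

If that discriminant is not polystable, it has a root of multiplicity $N/2$. After changing the basis of the pencil we may write
\[
q_1=\sum_{j\notin I}a_jx_j^2,\qquad q_2=\sum_{i\in I}b_ix_i^2+\sum_{j\notin I}b_jx_j^2,
\]
where $|I|=N/2$, $a_j\neq0$ for $j\notin I$, and $b_i\ne0$ for $i\in I$. Replace $x_j$ by $\tau x_j$ for $j\notin I$ and let $\tau\to0$. The limit is $\langle q_1,\sum_{i\in I}b_ix_i^2\rangle$, whose discriminant is polystable.
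\end{proof}

\subsection{Isomorphisms and deformations}
Let $F$ and $H$ be the restrictions to $X=X_\Phi$ of $\cO(1,0)$ and $\cO(0,1)$. By adjunction, $X$ is Gorenstein and $-K_X=F+(n-1)H$ is ample, of degree $V_n$. The line bundles $\cO(-1,-2)$, $\cO(0,-2)$ and $\cO(-1,-1)$ on $\PP^1\times\PP^n$ have no cohomology. It follows that
\begin{equation}\label{eq:coh}
\begin{gathered}
H^0(X,\cO_X)=\CC,\qquad H^0(X,F)=\CC^2,\qquad H^0(X,H)=\CC^N,\\
H^i(X,\cO_X)=H^i(X,F)=H^i(X,H)=0\quad\text{for } i>0,
\end{gathered}
\end{equation}
and that all these sections are restricted from $\PP^1\times\PP^n$.

\begin{lemma}\label{lem:isom}
Let $\Phi$ and $\Phi'$ be pencils, each spanned by two coprime quadrics. Then the isomorphisms $X_\Phi\to X_{\Phi'}$ correspond bijectively to the elements of $\PGL_N$ carrying $\Phi$ to $\Phi'$.
\end{lemma}

\begin{proof}
The variety $X_\Phi$ is an ample divisor in a smooth variety of dimension at least four. The Lefschetz hyperplane theorem, the exponential sequence and \eqref{eq:coh} give $\Pic X_\Phi=\mathbb ZF\oplus\mathbb ZH$. Both $F$ and $H$ are nef and neither is ample, so they are the primitive generators of the two extremal rays of the nef cone. Only $H$ is big. The same holds for $X_{\Phi'}$, and so every isomorphism preserves $F$ and $H$.

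By \eqref{eq:coh}, the isomorphism is the restriction of a unique element of $\PGL_2\times\PGL_N$. Its second component carries $\Phi$ to $\Phi'$. It also determines the isomorphism, because $X_\Phi\to\PP^n$ is birational. Conversely, every element of $\PGL_N$ carrying $\Phi$ to $\Phi'$ lifts to the blow-ups.
\end{proof}

\begin{lemma}\label{lem:def}
Let $R'\to R$ be a surjection of local Artinian $\CC$-algebras with residue field $\CC$, and let $\Phi_R\in\Gr(R)$. Every flat lift $\mathcal X'$ of $X_{\Phi_R}$ to $R'$ is isomorphic, as a lift, to $X_{\Phi_{R'}}$ for some lift $\Phi_{R'}\in\Gr(R')$ of $\Phi_R$.
\end{lemma}

\begin{proof}
Let $X$ be the closed fibre. Since $H^2(X,\cO_X)=0$, the line bundles $F$ and $H$ extend from $X_{\Phi_R}$ to $\mathcal X'$. Since $H^1(X,F)=H^1(X,H)=0$, so do the sections $s,t,x_1,\dots,x_N$. They define a closed embedding of $\mathcal X'$ in $\PP^1_{R'}\times_{R'}\PP^n_{R'}$ extending the given one. By flatness the image is a relative Cartier divisor, necessarily of bidegree $(1,2)$. Its equation $sq_1'+tq_2'$ defines $\Phi_{R'}$.
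\end{proof}

\section{K-polystability of the GIT polystable members}\label{sec:kps}

In this section we fix a polystable pencil $\Phi$, written as in \eqref{eq:diag}, and put $X=X_\Phi$.

\subsection{The quotient by sign changes}
A point $([s:t],x)$ is singular on $X$ exactly when $x$ lies both in the kernel of $sq_1+tq_2$ and in $B_\Phi$. Hence $\operatorname{Sing}X$ is a disjoint union of smooth quadrics, one of dimension $m-2$ for each root of multiplicity $m\geq2$. As $m\leq N/2$, the singular locus has codimension at least two. So the hypersurface $X$ is normal. It is connected by \eqref{eq:coh}, and hence irreducible.

Let $V$ be the space of linear forms in new variables $z_1,\dots,z_N$, and let $U\subset V$ be the two-dimensional subspace spanned by $\sum a_iz_i$ and $\sum b_iz_i$. The variety
\[
Y=\Big\{s\sum a_iz_i+t\sum b_iz_i=0\Big\}\subset\PP^1\times\PP^n
\]
is the blow-up of $\PP^n$ along the linear space defined by $U$. We write $E$ for the exceptional divisor and $h$ for the pull-back of the hyperplane class. For $0\ne\ell\in V$, let $D_\ell\sim h$ be the total transform of $\{\ell=0\}$.

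The substitution $z_i=x_i^2$ defines a Galois morphism $\pi\colon X\to Y$ with group $(\mathbb Z/2)^n$. The ramification formula on $\PP^1\times\PP^n$ and adjunction give
\begin{equation}\label{eq:pair}
K_X=\pi^*(K_Y+\Delta),\qquad \Delta=\frac12\sum_{i=1}^ND_{z_i}.
\end{equation}
Since $-K_Y\sim Nh-E$, we have
\[
L:=-K_Y-\Delta\sim_\QQ\frac N2\,h-E,
\]
which is ample because $N>2$.

\subsection{Toric pairs}
Let $u_1,u_2$ be a basis of $U$, and complete it to a basis of $V$ by $w_1,\dots,w_{N-2}$. This choice makes $Y$ a toric variety. Its invariant prime divisors are $E$, the two divisors $F_i=D_{u_i}-E$, and the divisors $D_{w_j}$.

\begin{proposition}\label{prop:toric}
There is a rational number $\theta$ with $0<\theta<1$, depending only on $n$, such that for every basis as above the divisor
\[
\Gamma=\frac{N/2-\theta}{N-2}\sum_{j=1}^{N-2}D_{w_j}+\frac\theta2\,(D_{u_1}+D_{u_2})
\]
has the following properties.
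\begin{enumerate}
\item $-K_Y-\Gamma\sim_\QQ L$, and $(Y,\Gamma)$ is a K-polystable log Fano pair.
\item Every divisorial valuation $v$ with $\beta_{Y,\Gamma}(v)=0$ is toric, that is, monomial in the homogeneous coordinates $u_i,w_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For sufficiently divisible $m$, the sections of $mL$ are spanned by the monomials $u^{m\xi}w^{m\eta}$ with $(\xi,\eta)$ in the polytope
\[
P=\Big\{(\xi,\eta)\in\mathbb R_{\geq0}^2\times\mathbb R_{\geq0}^{N-2}\ :\ \textstyle\sum\xi_i+\sum\eta_j=\frac N2,\ \ \xi_1+\xi_2\geq1\Big\}.
\]
The lattice distances to the facets of $F_i$, $D_{w_j}$ and $E$ are $\xi_i$, $\eta_j$ and $\tau=\xi_1+\xi_2-1$ respectively. Define
\[
\theta=1-S_L(E).
\]

Put $k=N-2$. The slice of $P$ at level $\tau\in[0,k/2]$ is the product of a segment and a $(k-1)$-simplex, and its volume is proportional to $(1+\tau)(k/2-\tau)^{k-1}$. The first two moments of the probability density proportional to $(k/2-\tau)^{k-1}$ on $[0,k/2]$ are
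\[
m_1=\frac{k}{2(k+1)},\qquad m_2=\frac{k^2}{2(k+1)(k+2)}.
\]
Therefore
\[
S_L(E)=\frac{m_1+m_2}{1+m_1},\qquad\theta=\frac{1-m_2}{1+m_1}.
\]
Since $m_1>0$ and $0<m_2<\frac12$, we get $0<\theta<1$.

The average of $\xi_1+\xi_2$ over $P$ is $1+S_L(E)=2-\theta$. Using the symmetries of $P$, we find
\[
1-S_L(F_i)=\frac\theta2,\qquad
1-S_L(D_{w_j})=1-\frac{N/2-2+\theta}{N-2}=\frac{N/2-\theta}{N-2}.
\]
As $D_{u_1}+D_{u_2}=F_1+F_2+2E$, this says that
\[
\Gamma=\sum_D\big(1-S_L(D)\big)D,
\]
the sum running over all invariant prime divisors. All these coefficients lie strictly between $0$ and $1$. Moreover $\Gamma\sim_\QQ\frac N2h$, so $-K_Y-\Gamma\sim_\QQ L$. Thus $(Y,\Gamma)$ is a toric log Fano pair with $\beta_{Y,\Gamma}(\ord_D)=0$ for every invariant $D$, and (1) follows from Theorem \ref{thm:toric}.

The identity component of $\Aut(Y,\Gamma)$ preserves every component of $\Gamma$. It therefore acts on $\PP^n$ preserving each coordinate hyperplane, and so it is the torus. Now (2) follows from Theorem \ref{thm:valuative}.
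\end{proof}

\subsection{Comparing the boundaries}
Let $v$ be a divisorial valuation over $Y$. For $0\neq\ell\in V$ put $v(\ell)=v(D_\ell)$. Then $v(\ell+\ell')\geq\min\{v(\ell),v(\ell')\}$, so $v$ defines a decreasing filtration of $V$. We give $U$ the induced filtration and $V/U$ the quotient filtration. The value of a non-zero class in $V/U$ is thus the largest value of one of its lifts.

For a filtered vector space $W$, let $\wt(W)$ be the sum of the jumps of the filtration, counted with multiplicity. The sum of the values of the elements of a basis of $W$ is at most $\wt(W)$. Equality holds exactly when the basis is \emph{adapted}, meaning that each step of the filtration is spanned by a subset of it. We also have $\wt(V)=\wt(U)+\wt(V/U)$.

Write $v_i=v(z_i)$ and $\sigma=\sum_{i=1}^Nv_i$, so that $v(\Delta)=\sigma/2$.

\begin{lemma}\label{lem:linear}
The following inequalities hold.
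\begin{enumerate}
\item $\sigma\leq\wt(V/U)+\wt(U)$. Equality holds only if $z_1,\dots,z_N$ is an adapted basis of $V$.
\item $\sigma\leq\frac N{N-2}\wt(V/U)$. Equality holds only if all the $v_i$ are equal, or the discriminant has exactly two roots and $v_i$ depends only on the point $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because the $z_i$ form a basis of $V$.

For the second, choose $i$ with $v_i$ minimal. Then choose $j$ with $v_j$ minimal among the indices satisfying $p_j\neq p_i$. Let $m$ be the number of indices $l$ with $p_l=p_i$. Since $m\leq N/2$ and $v_i\leq v_j$,
\begin{equation}\label{eq:two}
\sigma\ \geq\ mv_i+(N-m)v_j\ \geq\ \frac N2\,(v_i+v_j).
\end{equation}
Because $a_ib_j-a_jb_i\neq0$, no non-zero element of $U$ is a combination of the $z_l$ with $l\neq i,j$. These $N-2$ forms therefore give a basis of $V/U$, and
\[
\wt(V/U)\ \geq\ \sigma-v_i-v_j\ \geq\ \frac{N-2}N\,\sigma .
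\]

Suppose equality holds. Then both steps of \eqref{eq:two} are equalities. The first gives $v_l=v_i$ when $p_l=p_i$, and $v_l=v_j$ otherwise. The second gives $v_i=v_j$ or $m=N/2$. If $m=N/2$, then the discriminant, being polystable, has exactly two roots.
\end{proof}

\begin{theorem}\label{thm:kps}
If $\Phi$ is GIT polystable, then $X_\Phi$ is a K-polystable $\QQ$-Fano variety.
\end{theorem}

\begin{proof}
Let $v$ be a divisorial valuation over $Y$. Choose an adapted basis $u_1,u_2$ of $U$. Choose an adapted basis of $V/U$, and lift it to forms $w_1,\dots,w_{N-2}$ having the same values. Let $\Gamma$ be the boundary attached to this basis by Proposition \ref{prop:toric}. Then
\begin{align*}
v(\Gamma)&=\frac{N/2-\theta}{N-2}\,\wt(V/U)+\frac\theta2\,\wt(U)\\
&=\frac\theta2\,\big(\wt(V/U)+\wt(U)\big)+\frac{1-\theta}2\cdot\frac N{N-2}\,\wt(V/U).
\end{align*}
Since $0<\theta<1$, Lemma \ref{lem:linear} gives $v(\Gamma)\geq\sigma/2=v(\Delta)$. The two pairs have the same polarisation $L$, and so
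\begin{equation}\label{eq:beta}
A_{Y,\Delta}(v)-S_L(v)=\beta_{Y,\Gamma}(v)+\big(v(\Gamma)-v(\Delta)\big)\ \geq\ 0 .
\end{equation}
This holds for every $v$. As $S_L(v)>0$, the pair $(Y,\Delta)$ is klt, hence log Fano. It is K-semistable by Theorem \ref{thm:valuative}.

Now suppose that $\beta_{Y,\Delta}(v)=0$. Both summands in \eqref{eq:beta} vanish. By Proposition \ref{prop:toric}(2), $v$ is monomial in the coordinates $u_i,w_j$. In other words, the filtration that $v$ defines on each $\Sym^mV$ is the symmetric power of its filtration on $V$. Consequently $v$ is monomial in every adapted basis of $V$.

Because $0<\theta<1$, equality also holds in both parts of Lemma \ref{lem:linear}. By the first part, $v$ is the monomial valuation with weights $v_1,\dots,v_N$ in the coordinates $z_1,\dots,z_N$. These weights are not all equal, since $v$ is non-trivial. By the second part, the $p_i$ take exactly two values, say on the index sets $I$ and $J$, and the weights are constant on $I$ and on $J$.

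Hence $v$ is proportional to the weight valuation of a one-parameter subgroup that rescales the $z_i$ with $i\in I$ by a common factor and fixes the others. In this case $U$ is spanned by a form in the variables indexed by $I$ and a form in the variables indexed by $J$. So the subgroup preserves $U$, as well as each coordinate hyperplane, and it acts on $(Y,\Delta)$. Thus $v$ is of product type, and $(Y,\Delta)$ is K-polystable.

By \eqref{eq:pair}, the variety $X$ is klt. It is K-polystable by Theorem \ref{thm:cover}.
\end{proof}

\begin{corollary}\label{cor:kss}
If $\Phi$ is GIT semistable, then $X_\Phi$ is a K-semistable $\QQ$-Fano variety.
\end{corollary}

\begin{proof}
The divisors $X_\Phi$ form a flat, $\PGL_N$-equivariant family of Gorenstein schemes over $\Gr$. The locus where the fibre is normal, klt and K-semistable is open and invariant. It contains every polystable pencil by Theorem \ref{thm:kps}. Since the orbit closure of a semistable pencil contains a polystable one, it contains $\Gr^{ss}$.
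\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Corollary \ref{cor:kss}, the equivariant family over $\Gr^{ss}$ defines a morphism of stacks
\[
\phi\colon\cM_n^{GIT}\longrightarrow\cM^K_{n,V_n},\qquad[\Phi]\longmapsto[X_\Phi].
\]
Let $\bar\phi\colon\Gr/\!\!/\SL_N\to M^K_{n,V_n}$ be the induced morphism of good moduli spaces. The remaining steps follow the strategy of \cite{Pap}.

\begin{theorem}\label{thm:iso}
The morphism $\phi$ is an isomorphism onto a connected component of $\cM^K_{n,V_n}$. This component is smooth, and its good moduli space is $\PP(\Sym^{n+1}\CC^2)/\!\!/\SL_2$.
\end{theorem}

\begin{proof}
We first show that $\phi$ is an open immersion. By Lemma \ref{lem:def}, the composition $\Gr^{ss}\to\cM^K_{n,V_n}$ satisfies the infinitesimal lifting criterion. So it is smooth, and hence so is $\phi$.

A semistable pencil contains a non-degenerate quadric, so its generators are coprime. Lemma \ref{lem:isom} then says that $\phi$ is fully faithful on the groupoids of $\CC$-points. Group schemes of finite type over $\CC$ are reduced, so $\phi$ induces isomorphisms of stabiliser group schemes. In particular it is representable. The base change of $\phi$ to any scheme of finite type is therefore a smooth morphism of algebraic spaces that is injective on $\CC$-points. Such a morphism is an open immersion.

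Next we show that the image $\mathcal U$ of $\phi$ is closed. Let $\gamma\colon\cM^K_{n,V_n}\to M^K_{n,V_n}$ be the good moduli morphism. The image $Z$ of $\bar\phi$ is closed, since $\Gr/\!\!/\SL_N$ is projective. Clearly $\mathcal U\subset\gamma^{-1}(Z)$.

Conversely, let $[X]$ be a $\CC$-point of $\gamma^{-1}(Z)$. There is a polystable pencil $\Phi$ with $\gamma([X])=\gamma([X_\Phi])$. By Theorem \ref{thm:kps}, $[X_\Phi]$ is the unique closed point of this fibre of $\gamma$, so it lies in the closure of $[X]$. Since $\mathcal U$ is open and contains $[X_\Phi]$, it contains $[X]$. Thus $\mathcal U$ and $\gamma^{-1}(Z)$ have the same points, and $\mathcal U$ is closed.

The stack $\cM_n^{GIT}$ is smooth and irreducible, so $\mathcal U$ is a smooth connected component. Its good moduli space is given by Theorem \ref{thm:AL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\Gr^K\subset\Gr$ be the locus of pencils for which $X_\Phi$ is a K-semistable $\QQ$-Fano variety. It is open, hence connected, and it contains $\Gr^{ss}$ by Corollary \ref{cor:kss}. Its image in $\cM^K_{n,V_n}$ therefore lies in the component $\mathcal U$. So for $\Phi\in\Gr^K$ there is a semistable pencil $\Phi'$ with $X_\Phi\cong X_{\Phi'}$. The generators of $\Phi$ are coprime, because $X_\Phi$ is integral. By Lemma \ref{lem:isom} the two pencils are projectively equivalent. Hence $\Gr^K=\Gr^{ss}$, and (1) follows from Theorem \ref{thm:AL}.

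By Theorem \ref{thm:iso}, $\phi$ matches closed points and stabilisers. Thus $X_\Phi$ is K-polystable exactly when $\Phi$ is polystable, and K-stable exactly when $\Phi$ is stable. Part (2) now follows from Lemma \ref{lem:polystable}.

For (3), the Jacobian criterion shows that $X_\Phi$ is smooth exactly when $B_\Phi$ is smooth of codimension two. By \cite[Proposition 2.1]{Reid}, this happens exactly when the discriminant has $n+1$ distinct roots, that is, when $\Phi$ is stable. The existence of K\"ahler--Einstein metrics follows from \cite{CDS,Tian}.
\end{proof}

\end{document}
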